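\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}

\title[Universality of the Vorono\"\i\ cell perimeters]{Universality of the Vorono\"\i\ cell perimeters in large multi-pointed maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the frontiers between the Vorono\"\i\ cells of $k\geq2$ marked vertices in a random map of genus $h\geq0$ and large volume $N$. We prove that their lengths, divided by $N^{1/2}$, converge in law jointly with the volume fractions of the cells. The limit is explicit and depends on the family of maps only through one scale factor. This holds for all regular face weights, which include every family with bounded face degrees, bipartite or not, and uniform maps with a given number of edges. For two cells on the sphere we may also prescribe the distance $2s$ between the marked vertices, anywhere in the range $1\ll s=O(N^{1/4})$. This proves the universality that Guitter conjectured for the laws he found in quadrangulations. When the distance is free, we compute the probability density of the two-cell perimeter.
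\end{abstract}
\maketitle

\section{Introduction}
Many metric properties of random maps can be computed exactly in one convenient family, usually that of quadrangulations. The outcome is then expected to describe continuous surfaces, such as the Brownian map or the Brownian plane, which keep no memory of this choice. An instance is the decomposition of a map with $k$ marked vertices into \emph{Vorono\"\i\ cells}, in which each point is attributed to its nearest marked vertex. Most of the work on these cells concerns their volumes, following a conjecture by Chapuy \cite{Ch}: see \cite{Ga,Gb} for two cells and \cite{S1,S2} for more.

The \emph{perimeter} of the cells was studied by Guitter \cite{G}, for planar quadrangulations with $N$ faces and two marked vertices at distance $2s$. Taking a formal continuum limit of a recursion specific to quadrangulations, he obtained the Laplace transform of the perimeter in the scaling limit, where $s$ is of order $N^{1/4}$, and in the local limit, where $N\to\infty$ first and then $s\to\infty$. He conjectured \cite[Section 6]{G} that both laws hold, up to rescaling, throughout the universality class of pure gravity, and in particular for maps with arbitrary bounded face degrees.

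Here we prove this prediction for all \emph{regular} face weights, a class which contains every choice of bounded degrees as well as uniform maps counted by edges. We also remove the restrictions to two cells and to the sphere. The results are the following.
\begin{enumerate}[(1)]
\item For any genus $h\geq0$ and any $k\geq2$, the lengths of all the frontiers, rescaled by $N^{1/2}$, converge jointly with the volume fractions to a universal law, whose Laplace transform we give (Theorems \ref{th:main} and \ref{th:two}).
\item For two cells on the sphere at distance exactly $2s$, the first law of \cite{G} holds when $s$ is of order $N^{1/4}$, and the second holds in the whole range $1\ll s\ll N^{1/4}$ (Theorems \ref{th:two} and \ref{th:local}).
\item For two cells on the sphere at a free distance, only the mean $12\sqrt\pi/35$ was given in \cite{G}. We find the density, the moments and both tails (Theorem \ref{th:density}).
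\end{enumerate}

Besides \cite{G}, the closest work is that of Sun \cite{S1,S2}, who expresses a transform of the \emph{volumes} of $k\geq3$ cells in planar quadrangulations as a sum over marked schemes. His sum is the case $h=0$, $\lambda=0$, $\mu_i>0$ of our formula \eqref{eq:Z}. A continuous version of the two-cell coding is constructed by Mourichoux \cite{Mo}. We rely on the bijections of \cite{BDG,Mi,BFG}, on the scheme decomposition of \cite{CMS} and on the continued fractions of \cite{BG}. The mechanism behind universality is that the labels along a frontier perform a random walk in a potential created by the attached trees, and that the equation for these trees fixes the ratio between the strength of this potential and the variance of the walk.

Section 2 defines the cells, their generating functions and the scaling functions. Section 3 proves the convergence of the two building blocks, trees and chains, with uniform bounds. Section 4 treats the scaling limit, first for general $(h,k)$ (Section 4.1), then for two cells on the sphere (Section 4.2), whose perimeter density is computed in Section 4.3. Section 5 treats the local limit and Section 6 gathers some final remarks. The estimates on trees are proved in Appendix A.

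\section{Multi-pointed maps and Vorono\"\i\ cell perimeters}
\subsection{Maps and cells}
Fix weights $q_d\geq0$ ($d\geq1$), with $q_d>0$ for some $d\geq3$, and positive integers $m_d=O(d)$. A map has weight $\prod_f q_{\deg f}$ and \emph{volume} $N=\sum_f m_{\deg f}$, where $f$ runs over its faces. Thus $m_d=1$ counts faces and $m_d=d$ counts half-edges. Put $g_d=q_d\,g^{m_d}$ and $\phi(y)=\sum_d g_d\,y^{d-1}$. Let $R(g)$ and $S(g)$ be the power series, with non-negative coefficients, defined by
\begin{equation}\label{eq:RS}
S=\langle\phi(y)\rangle,\qquad R=1+\sqrt R\,\langle\phi(y)\cos\vartheta\rangle,\qquad y=S+2\sqrt R\cos\vartheta,
\end{equation}
where $\langle\cdot\rangle$ is the average over $\vartheta\in[0,2\pi]$. We call the weights \emph{regular} if $R$ has a radius of convergence $g_c>0$, the values $R_c=R(g_c)$ and $S_c=S(g_c)$ are finite, and $\phi(y)$ converges for some $g>g_c$ and $y>S_c+2\sqrt{R_c}$. \emph{This is assumed throughout.} Finitely supported weights are always regular, by the Drmota--Lalley--Woods theorem \cite[Section VII.6]{FS}. So are those of uniform maps, $q_d=1$ and $m_d=d$: there $g_c^2=1/12$, $R_c=4/3$ and $S_c^2=1/3$, so that $g_c(S_c+2\sqrt{R_c})=5/6<1$.

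We consider maps of genus $h$ and volume $N$ with $k\geq2$ distinct marked vertices $v_1,\dots,v_k$, drawn with probability proportional to their weight divided by their number of automorphisms. The expectation is denoted by $E_N$. In the \emph{bipartite case}, where $q_d=0$ for all odd $d$, we take the maps bipartite and, as in \cite{G}, the $v_i$ at even mutual distances. Let $\tau$ be the greatest common divisor of the sums $\sum_i m_{d_i}$ over all finite lists of allowed degrees with $\sum_i d_i$ even. Every volume is a multiple of $\tau$, and $N\to\infty$ is understood along such multiples.

Label each vertex by its distance to the nearest $v_i$, and insert a vertex labelled $n+1$ in each edge whose two ends have the same label $n$. Adjacent labels now differ by exactly $1$, and the local minima are the $v_i$. Conversely, a labelling of this kind whose local minima all have label $0$ is the distance to these minima. Place a black vertex in each face, join it to every corner which is followed clockwise by a smaller label, and erase the $v_i$ and the old edges. The remaining labelled vertices are called white.

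By \cite[Theorem 1 and Section 2.7]{BFG}, this last operation is a bijection in every genus. It sends maps whose adjacent labels differ by $1$ to bicoloured maps whose labels drop by at most $1$ from one neighbour of a black vertex to the next in clockwise order. A local minimum with label $n$ becomes a face with minimal label $n+1$. The inverse joins each white corner to the next corner with a smaller label in its face, or to the local minimum if there is none.

The inserted vertices are bivalent local maxima. This is a local condition on the image: such a vertex has two new edges, and is a peak of the sequence of labels around the face at both of them. We give it the \emph{height} $n+\frac12$, while the height of the other vertices is their label. Heights lie in $\mathbb H=\mathbb Z$ in the bipartite case, and in $\mathbb H=\frac12\mathbb Z$ otherwise. Our marked maps are thus coded by \emph{mobiles}, which are bicoloured maps of genus $h$ with $k$ faces $f_1,\dots,f_k$ such that:
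\begin{enumerate}[(a)]
\item white vertices have heights in $\mathbb H$, and are bivalent if their height is not an integer;
\item each black vertex carries a closed path with steps $0,\pm1$, whose length $d$ is the degree of the original face. It has, in cyclic order, one neighbour of height $n$ for each step $n\to n-1$ and one of height $n+\frac12$ for each step $n\to n$;
\item the minimal height around each $f_i$ lies in $(0,1]$.
\end{enumerate}
A white vertex of height $a$ incident to $f_i$ is at distance $a$ from $v_i$, and at distance at least $a$ from the other $v_j$. We take the $f_i$ as our Vorono\"\i\ cells. The \emph{perimeter} $L_{ij}$ is the number of faces of the map whose black vertex is incident to both $f_i$ and $f_j$. The volume $N_i$ is that of the faces whose black vertex is incident to $f_i$ only. For planar quadrangulations and $k=2$, $L_{12}$ is the perimeter $L$ of \cite{G}.

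\subsection{Generating functions}
Give each black vertex the weight $g_d$. For $a\in\mathbb H$, let $X_a(g)$ enumerate the trees obeying (a) and (b), with positive heights, planted at a white vertex of height $a$. The root has degree one if $a\notin\mathbb Z$. In the notation of \cite{BG}, $X_n=R_n$ and $X_{n+1/2}=S_n$. We have $X_a=0$ for $a\leq0$ and, for $a>0$,
\begin{equation}\label{eq:tree}
1-1/X_a=\Psi_a\quad(a\in\mathbb Z),\qquad X_a=\Psi_a\quad(a\notin\mathbb Z).
\end{equation}
Here $\Psi_a$ is the sum, over black vertices with a distinguished neighbour of height $a$, of $g_d\prod X_b$, the product being over the other neighbours. Without the positivity constraint, $X_a$ becomes $\bar X_a=R$ or $S$ according to whether $a\in\mathbb Z$ or not. We put $X_a^c=\bar X_a(g_c)$.

The system \eqref{eq:RS}, reduced to $R$ in the bipartite case, is positive, irreducible and non-linear. By regularity and \cite{Dr}, its Jacobian has spectral radius $1$ at $g_c$ and its solution has a square root singularity. In other words, $\bar X_a$ is analytic near $\zeta=0$, where
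\begin{equation}\label{eq:zeta}
g=g_c\,e^{-\mu/\nu},\qquad \zeta=\sqrt\mu,\qquad \bar X_a=X_a^c\big(1-\beta_a\zeta+O(\zeta^2)\big),
\end{equation}
and $\beta_a>0$ depends only on $a$ modulo $1$. The constant $\nu>0$ will be fixed in Lemma \ref{lem:tree}.

Removing the leaves of a mobile repeatedly gives its \emph{core}. The mobile is recovered by filling \emph{slots} with trees. A neighbour of height $a$ of a black core vertex, along an edge outside the core, is a slot with weight $X_a$. A white corner of the core is a slot with weight $Y_a$, where $Y_a=X_a$ for $a\in\mathbb Z$. For $a\notin\mathbb Z$ we have $Y_a=1_{a>0}$, and the slot is called \emph{trivial}. We attribute each white corner to the black end of the core edge which, oriented from white to black, has this corner on its left. Every slot now belongs to a black vertex.

To impose (c) in $f_i$, we subtract from the product of its slot weights the same product with all heights lowered by $1$. Such slots are called \emph{shifted}. Order the slots along the contour of $f_i$, write $W$ for their weights and put $\Delta W_a=W_a-W_{a-1}$. Then
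\begin{equation}\label{eq:tel}
\prod_j W_{a_j}-\prod_j W_{a_j-1}=\sum_j\Big(\prod_{l<j}W_{a_l-1}\Big)\,\Delta W_{a_j}\prod_{l>j}W_{a_l}.
\end{equation}
Each face thus receives one \emph{marked} slot, with weight $\Delta W$.

A black vertex of degree two in the core is a \emph{step} from a height $a$ to a height $b$, with slots on its left and on its right. Let $T(a,b)$ be the total weight of such steps, including their slots and an extra factor $z$. Then $G=\sum_{j\geq0}T^j$ enumerates \emph{chains} of steps.

Let $T_c$ be the kernel obtained for $g=g_c$ and $z=1$ when each slot gets its critical weight $R_c$, $S_c$ or $1$, whatever the sign of its height. It is symmetric and invariant under integer translations. It is also invariant under $a\mapsto1-a$, as one sees by reversing and negating the path in (b). Differentiating \eqref{eq:tree} for $\bar X$ at $\zeta=0$ shows that $T_c\,e=e$, where $e_a$ is proportional to $\beta_aX_a^c/Y_a^c$. We normalize $e$ by $\sum_{0<a\leq1}e_a^2=1$. Then
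\[
P(a,b)=T_c(a,b)\,e_b/e_a
\]
defines a reversible random walk on $\mathbb H$ with centred increments. We denote by $\sigma^2$ their variance when the height modulo $1$ has its stationary law $e_a^2$. By regularity, the degree $d$ of a step has exponential tails, hence so has its increment. Any allowed degree $d\geq3$ provides steps $0$ and $\pm1$ in the bipartite case. Otherwise it provides steps $\pm\frac12$, and steps $0$ at non-integer heights. The walk is therefore irreducible and aperiodic. It obeys Donsker's theorem, and the local limit theorem \cite{KS} gives, uniformly in $a$ and $b$,
\begin{equation}\label{eq:llt}
P^j(a,b)=\frac{e_b^2}{\sqrt{2\pi\sigma^2j}}\,e^{-(b-a)^2/(2\sigma^2j)}+o(j^{-1/2}).
\end{equation}

\subsection{Scaling functions}
For $x>0$, put
\[
u_\mu(x)=2\kappa^2+\frac{6\kappa^2}{\sinh^2\kappa x},\qquad \kappa=(\mu/4)^{1/4},\qquad u_0(x)=\frac6{x^2}.
\]
The parameters $\mu$ will lie in a sector $\Sigma=\{|\arg\mu|\leq\pi/2+\delta\}$, where $\delta>0$ is small enough that $\re u_\mu>0$ (see Lemma \ref{lem:tree}).

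Let $U=u_{\mu_1}+u_{\mu_2}+\lambda$ with $\lambda\geq0$, and let $\psi$ be the solution of $\psi''=U\psi$ which decays at infinity. For $r\geq0$, the Green function of $-\partial^2+U$ on $(r,\infty)$ is
\begin{equation}\label{eq:green}
\cG^r(x,y)=\psi(x)\psi(y)\int_r^{\min(x,y)}\frac{dt}{\psi(t)^2}=\int_0^\infty\cK^r_\ell(x,y)\,d\ell .
\end{equation}
Here $\cK_\ell^r$ is the transition density of a Brownian motion $B$ with generator $\partial^2$, killed at $r$ and weighted by $\exp(-\int_0^\ell U(B))$. We omit $r$ when $r=0$. For $\mu_1=\mu_2=\mu$ everything is elementary. With $A=\sqrt{4+\lambda/\kappa^2}$ and $c=\coth\kappa x$, one checks by substitution that $\psi=\psi_A$, where
\[
\psi_A(x)=e^{-A\kappa x}\big(15c^3+15Ac^2+(6A^2-9)c+A^3-4A\big).
\]
Up to a factor, this is the function $V$ of \cite[Section 3.2]{G}. For $x\leq y$, and by continuity when $A=2$ or $3$,
\[
\cG(x,y)=\frac{(\psi_{-A}(x)-\psi_A(x))\,\psi_A(y)}{2A\kappa(1-A^2)(4-A^2)(9-A^2)} .
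\]

Let $(h,k)\neq(0,2)$. A \emph{diagram} is a map of genus $h$ with faces $f_1,\dots,f_k$, whose vertices are trivalent except for $k$ distinct bivalent vertices $w_1,\dots,w_k$, where $w_i$ has a marked corner in $f_i$. There are finitely many diagrams. Given $\mu_1,\dots,\mu_k$ and $\lambda_{ij}=\lambda_{ji}\geq0$, with $\lambda_{ii}=0$, we set
\begin{equation}\label{eq:Z}
\cZ(\mu_1,\dots,\mu_k;\lambda)=\sum_{\text{diagrams}}\ \int\prod_{i=1}^k\big(-u'_{\mu_i}(x_{w_i})\big)\prod_{\text{edges }vv'}\cG(x_v,x_{v'})\prod_v dx_v .
\end{equation}
Each $x_v$ runs over $(0,\infty)$, and an edge between $f_i$ and $f_j$ has the potential $U=u_{\mu_i}+u_{\mu_j}+\lambda_{ij}$.

For $(h,k)=(0,2)$ we use instead
\begin{equation}\label{eq:F}
\cF(r;\mu_1,\mu_2,\lambda)=\frac{2}{\psi(r)^2}\int_r^\infty\!\!\int_r^\infty\psi(x)\,u'_{\mu_1}(x)\,\cG^r(x,y)\,u'_{\mu_2}(y)\,\psi(y)\,dx\,dy .
\end{equation}
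For $\mu_1=\mu_2=\mu$ we have $\big(\psi^2(\log\psi)''\big)'=2u_\mu'\psi^2$. Inserting \eqref{eq:green} therefore gives
\begin{equation}\label{eq:FG}
\cF(r;\mu,\mu,\lambda)=\frac1{2\psi(r)^2}\int_r^\infty\big(\psi\,(\log\psi)''\big)^2dx,\qquad \cF(r;\mu,\mu,0)=-\tfrac13u_\mu'(2r),
\end{equation}
where the second formula follows from $\psi=u_\mu'$ at $\lambda=0$. The first integral is the one evaluated in closed form in \cite[Section 3.3]{G}. Thus $\cF(S;a^4/4,a^4/4,3\lambda)$ is Guitter's scaling function $\cF(S,a,\lambda)$.

\section{Convergence to the scaling functions}
In estimates, $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Trees}
The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:tree}
One can choose $\nu$ in \eqref{eq:zeta}, and then $\delta>0$, so that all the $X_a$ are analytic in $\zeta$ for $\mu\in\Sigma\cup\{0\}$, $|\mu|\leq\delta$, and so that (i)--(iii) hold there uniformly in $a>0$.
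\begin{enumerate}[(i)]
\item We have
\begin{align*}
X_a/X_a^c&=1-\beta_au_\mu(a)+O(a^{-3}+|\mu|),\\
\Delta X_a/X_a^c&=-\beta_au'_\mu(a)+O(a^{-4}+|\zeta|a^{-3}).
\end{align*}
\item $\partial_\zeta X_a$ vanishes at $\zeta=0$. Moreover $\partial_\zeta^jX_a=O(a^{2j-2})$ for $1\leq j\leq4$, and $\partial_\zeta^j\Delta X_a=O(a^{2j-3})$ for $0\leq j\leq4$.
\item $\re u_\mu(x)\geq5x^{-2}+c|\zeta|$ for all $x>0$ and, for all large enough $K$,
\[
|X_a|\leq X_a^c\exp\big(-4\beta_a(a+K)^{-2}-c|\zeta|\big).
\]
\item If $|g_0|=g_c$ and $g_0^\tau\neq g_c^\tau$, then $|R(g_0)|<R_c$. The $X_a$ and $\bar X_a$ are analytic in a common neighbourhood of $g_0$, in which $X_a=\bar X_a+O(e^{-ca})$.
\end{enumerate}
\end{lemma}

\subsection{Chains}
Let $\mu_1,\mu_2$ range over a compact subset of $\Sigma\setminus\{0\}$, and let $\lambda\geq0$. In $T$, evaluate the left slots at $g_ce^{-\epsilon^4\mu_1/\nu}$ and the right slots at $g_ce^{-\epsilon^4\mu_2/\nu}$. Either side may be shifted. The black vertex itself has the weight $z\,g_d$, with $g=g_c+O(\epsilon^4)$ and $z=e^{-\sigma^2\epsilon^2\lambda/2}$. With $\bar x=\min(x,1)$, define
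\[
\Theta(x,y)=\sqrt{\bar x\bar y}\ \min\big(\bar x/\bar y,\ \bar y/\bar x\big)^{5/4}\,e^{-c|x-y|}.
\]

\begin{lemma}\label{lem:chain}
For small $\epsilon$, uniformly in $\lambda\geq0$ and $a,b>0$, we have $|T|\leq(1-c\epsilon^2)\,z\,T_c$ entrywise, and
\[
|G(a,b)|\leq C\min(a,b),\qquad \epsilon\,|G(a,b)|\leq C\,\Theta(\epsilon a,\epsilon b).
\]
If $\epsilon\to0$ with $\epsilon a\to x>0$ and $\epsilon b\to y>0$, then $\epsilon\,G(a,b)/(e_ae_b)\to2\sigma^{-2}\cG(x,y)$. If $G^s$ enumerates the chains whose heights are all at least $s$, and $\epsilon s\to r<\min(x,y)$, the same limit holds for $G^s$ with $\cG^r$ in place of $\cG$.
\end{lemma}

\begin{proof}
\emph{Step 1: the strength of the potential.} Let $\bar\beta$ be the stationary mean of the sum of $\beta$ over the non-trivial left slots of a step. By reversibility, the mean is the same on the right. We claim that
\begin{equation}\label{eq:key}
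\bar\beta=\sigma^2/2 .
\end{equation}
Take $g=g_c$, subtract the equations \eqref{eq:tree} at $a$ and $a-1$, and expand $\Psi_a-\Psi_{a-1}$ as in \eqref{eq:tel}. For $\xi_a=\Delta X_a/Y_{a-1}$ this gives
\[
\xi_a=\sum_{b>1}T(a,b)\,\xi_b+O(e^{-ca}),
\]
where here $T$ has $z=1$ and its right slots shifted. By Lemma \ref{lem:tree}(i), $\xi_a\sim Ce_aa^{-3}$. Multiply by $e_a\chi(\epsilon a)$, with $\chi$ smooth and compactly supported in $(0,\infty)$, and sum over $a$. Write $1-T=(1-T_c)+(T_c-T)$. In the first term, move $1-T_c$ onto $e\chi$ by symmetry and use Taylor's formula. In the second, use Lemma \ref{lem:tree}(i) in each slot. At the leading order $\epsilon^4$ we get
\[
\int_0^\infty x^{-3}\Big(-\frac{\sigma^2}2\chi''(x)+2\bar\beta\,\frac6{x^2}\,\chi(x)\Big)dx=0 .
\]
Since $(x^{-3})''=12x^{-5}$, this is \eqref{eq:key}.

\emph{Step 2: the bounds.} Let $\hat T\leq T_c$ be obtained from $T_c$ by multiplying every slot by $1_{a>0}$, and every non-trivial slot by $\exp(-4\beta_a(a+K)^{-2})$. By Lemma \ref{lem:tree}(iii), each non-trivial slot of $T$ is smaller in modulus than in $\hat T$ by a factor $e^{-c\epsilon^2}$. A step of degree $d$ has at least $d/6$ such slots, and they absorb $|g/g_c|^{m_d}\leq e^{C\epsilon^4d}$. The only exception is the path made of two level steps. It contributes to $\hat T(a,a)$ for $a\notin\mathbb Z$, and a fixed fraction of this entry comes from longer level paths. Hence $|T|\leq(1-c\epsilon^2)z\hat T$.

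Let $\hat P(a,b)=\hat T(a,b)e_b/e_a$ and $Q(a)=(a+K)^2$. For fixed $j$ and $K\to\infty$, the exponential tails give, uniformly in $a>0$,
\[
\hat P^jQ(a)\leq Q(a)+\mathbb E_a\big[(a_j-a)^2\big]-4\,\mathbb E_a\Big[\sum\beta\Big]+o(1).
\]
Here $(a_j)$ is the walk and the sum is over the non-trivial slots of its first $j$ steps. By \eqref{eq:key}, both expectations are $j\sigma^2+O(1)$. We may therefore fix $j$, and then $K$, so that $\hat P^jQ\leq Q$. The killed walk $\hat P^j$ started at $a$ then hits $b$ with probability at most $Q(a)/Q(b)$. Its expected number of visits to $b$, starting from $b$, is at most $Cb$. Indeed, the conductances $e_aT_c(a,b)e_b$ between consecutive points of $\mathbb H$ are bounded below, so the effective resistance from $b$ to $(-\infty,0]$ is $O(b)$. Using also $\hat P^iQ\leq CQ$ for $i<j$, and the symmetry of $\hat T$, we obtain
\begin{equation}\label{eq:b1}
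|G(a,b)|\leq C\min(a,b)^2/\max(a,b).
\end{equation}
Next, the functions $e^{\pm c'\epsilon a}$ are superharmonic for $(1-c\epsilon^2)P$ when $c'$ is small. By \eqref{eq:llt}, the Green function of this kernel is $O(1/\epsilon)$ on the diagonal. The same hitting argument gives
\begin{equation}\label{eq:b2}
|G(a,b)|\leq C\epsilon^{-1}e^{-c'\epsilon|a-b|}.
\end{equation}
The bound by $\Theta$ follows from \eqref{eq:b1} if $\epsilon a$ and $\epsilon b$ are both at most $1$, and from \eqref{eq:b2} if both are at least $1$. Otherwise it follows from their geometric mean with exponents $7/8$ and $1/8$.

\emph{Step 3: the limit.} We have $T^j(a,b)=(e_a/e_b)\,\mathbb E_a[\Pi_j;\,a_j=b]$, where $\Pi_j$ is the product of the ratios $T/T_c$ along the walk, and $|\Pi_j|\leq(1-c\epsilon^2)^j$. Let $\sigma^2\epsilon^2j/2\to\ell>0$. The walk, multiplied by $\epsilon$, converges to $B$. Apply Lemma \ref{lem:tree}(i) in each slot, and the law of large numbers on short time intervals. By \eqref{eq:key}, $\Pi_j$ converges jointly to $1_{\min B>0}\exp(-\int_0^\ell U(B))$. The singularity of $U$ plays no role, since almost surely $B$ either stays away from $0$ or becomes negative.

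To fix the endpoint, replace by $1$ the factors of $\Pi_j$ which come from the last $\eta j$ steps, and apply \eqref{eq:llt} to these steps. The first $(1-\eta)j$ steps reach any given point with probability $O(\epsilon)$. Hence, by reversibility, the error is at most $C\epsilon\,\mathbb E_b|\Pi'-1|$, where $\Pi'$ is the product over $\eta j$ reversed steps started at $b$. This expectation vanishes when $\epsilon\to0$ and then $\eta\to0$. Thus $T^j(a,b)/(\epsilon\,e_ae_b)\to\cK_\ell(x,y)$. We may sum over $j$ because $|T^j(a,b)|\leq Cj^{-1/2}e^{-c\epsilon^2j}$. The proof for $G^s$ is the same, with the walk killed below $s$.
\end{proof}

\section{Large maps in the scaling limit}
We set
\[
\epsilon=(\nu/N)^{1/4},\qquad \cL_{ij}=\frac{\sigma^2\sqrt\nu}{2}\,\frac{L_{ij}}{N^{1/2}},\qquad V_i=\frac{N_i}N .
\]
For quadrangulations counted by faces, $\sigma^2=2/3$ and $\nu=9$, so that $\cL_{ij}=L_{ij}/N^{1/2}$. Let $\mathcal C$ be the boundary of $\{\mu\in\Sigma:|\mu|\geq1\}$, oriented upwards, and write
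\[
\cI[f]=\frac1{2\mathrm i\pi}\int_{\mathcal C}e^\mu f(\mu)\,d\mu,\qquad\text{so that}\quad\cI[\mu^{-\alpha}]=\frac1{\Gamma(\alpha)} .
\]

\subsection{Maps of any genus with any number of cells}
\begin{theorem}\label{th:main}
Let $h\geq0$, $k\geq2$, $(h,k)\neq(0,2)$ and $\alpha=k+\frac52(h-1)$. For all regular weights, the vector $(\cL_{ij},V_i)$ converges in law. Its limit does not depend on the weights: for $\lambda_{ij},\theta_i\geq0$,
\[
E_N\Big(e^{-\sum_{i<j}\lambda_{ij}\cL_{ij}-\sum_i\theta_iV_i}\Big)\longrightarrow\Gamma(\alpha)\,\frac{\cI\big[\cZ(\mu+\theta_1,\dots,\mu+\theta_k;\lambda)\big]}{\cZ(1,\dots,1;0)} .
\]
\end{theorem}

\begin{proof}
Let $Z(g)$ enumerate the mobiles with the extra weight
\[
\prod_i e^{-\epsilon^4\theta_iN_i/\nu}\prod_{i<j}e^{-\sigma^2\epsilon^2\lambda_{ij}L_{ij}/2}.
\]
Take $g=g_ce^{-\epsilon^4\mu/\nu}$ with $\mu\in\Sigma\setminus\{0\}$. The trees in $f_i$ then have the parameter $\mu_i=\mu+\theta_i$.

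\emph{Step 1: decomposition.} Erasing the bivalent vertices of the core gives one of finitely many schemes. Fix a representative of each scheme, weighted by the inverse of its number of automorphisms. Apply \eqref{eq:tel} in each face, starting at a corner of the scheme. Call \emph{nodes} the core vertices of degree at least $3$ and the black vertices which own a marked slot. A node $v$ has a degree $d_v\geq2$ in the core and $i_v\geq0$ marks. By Euler's formula,
\[
d_v+i_v\geq3,\qquad\sum_v i_v=k,\qquad\sum_v(d_v-2)=2k-4+4h .
\]
The nodes form one of finitely many graphs, whose edges are chains as in Lemma \ref{lem:chain}. A chain between two white nodes must be non-empty, which affects neither the bounds nor the limit.

A white node has weight $1$ and a positive integer height $a_v$. For a black node, let $a_v$ be the height of a chosen neighbour in the core. Its paths of length $d$ have total weight $O(e^{-cd})$ by regularity, times $O(a^{-3})$ for each mark at height $a$. Replacing the heights around $v$ by $a_v$, in these factors and in $\Theta$, costs at most $Cd^Ce^{C\epsilon d}$. We may therefore sum over $d$. With $x_v=\epsilon a_v$, the contribution of a graph to $\epsilon^{4\alpha}Z$ is dominated by
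\begin{equation}\label{eq:dom}
C\sum_{(a_v)}\ \prod_v\epsilon\cdot\epsilon^{2(d_v+i_v-3)}\,x_v^{-3i_v}\prod_{\text{edges }vv'}\Theta(x_v,x_{v'}).
\end{equation}
Since $\epsilon\leq2\bar x_v$, this is at most a constant times a Riemann sum of
\[
J(x)=\prod_v\bar x_v^{\,2(d_v+i_v-3)}\,x_v^{-3i_v}\prod_{\text{edges }vv'}\Theta(x_v,x_{v'}),
\]
and $J$ varies by a bounded factor on each cell of the lattice.

\emph{Step 2: $J$ is integrable.} We use the usual sector decomposition of Feynman integrals. For a set $A$ of nodes, let $D=\sum_A(d_v-2)$ and $I=\sum_Ai_v$, and let $O$ be the number of edges leaving $A$. Put
\[
\gamma(A)=\tfrac52D-I+\tfrac54O .
\]
Consider a sector where the variables smaller than $1$ are $x_1\leq\dots\leq x_n$. Let $t_j=x_j/x_{j+1}$ for $j<n$, and $t_n=x_n$. The powers of these variables in $J\,dx_1\cdots dx_n$ combine into $\prod_jt_j^{\gamma(A_j)}dt_j/t_j$, where $A_j=\{1,\dots,j\}$. The remaining factor is
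\[
\prod_{vv'}e^{-c|x_v-x_{v'}|}\prod_{x_v\geq1}x_v^{-3i_v}.
\]
Its integral over the variables larger than $1$ is bounded, as one sees by integrating along a spanning tree rooted at a marked node. So it suffices to show that $\gamma(A)>0$ for all non-empty $A$.

For the set of all nodes, $\gamma=4\alpha>0$. As $\gamma$ is additive over connected components, we may now assume that $A$ is connected and $O\geq1$. The subgraph induced by $A$ has cycle rank $(D-O)/2+1$, so its thickening has at most $(D-O)/2+2$ boundary components. A component from which no edge leaves is a face. A component from which $j\geq1$ edges leave meets at most $j$ faces, and there is at least one such component. Hence $A$ meets at most $(D+O)/2+1$ faces. Each face has only one mark, so $I\leq(D+O)/2+1$ and
\[
\gamma(A)\geq2D+\tfrac34O-1 .
\]
This is positive, since either $D\geq1$, or $D=0$ and $O=2$.

\emph{Step 3: the limit of $Z$.} By \eqref{eq:dom} and dominated convergence, the graphs with some $d_v+i_v>3$ disappear in the limit. The others are the diagrams. Each appears with weight one, because a map with a marked corner has no non-trivial automorphism. Apply Lemmas \ref{lem:tree}(i) and \ref{lem:chain}, and absorb the factors $e_a$ of the chains into the nodes. After summing over heights modulo $1$ and over paths, a marked node gives $-\bar\beta\,\epsilon^3u'_{\mu_i}(x)$, and every trivalent node gives the same positive constant. All diagrams have the same numbers of vertices and edges. Therefore
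\begin{equation}\label{eq:Zlim}
\epsilon^{4\alpha}Z\longrightarrow C_0\,\cZ(\mu+\theta_1,\dots,\mu+\theta_k;\lambda),
\end{equation}
where $C_0>0$ does not depend on $\mu$, $\theta$ or $\lambda$. Using \eqref{eq:dom} with $\epsilon|\mu|^{1/4}$ in place of $\epsilon$, we also find that $Z$ is analytic and
\begin{equation}\label{eq:Zb}
\epsilon^{4\alpha}|Z|\leq C|\mu|^{-\alpha}\qquad\text{for }\mu\in\Sigma,\ 1\leq|\mu|\leq cN .
\end{equation}

\emph{Step 4: fixing the volume.} Let $g_0$ be as in Lemma \ref{lem:tree}(iv). Since $|X_a(g_0)|\leq X_a(g_c)<X_a^c$ and $|R(g_0)|<R_c$, we have $\sup_{a\in\mathbb Z}|X_a(g_0)|<R_c$. Near $g_0$, the kernel $|T|$ is thus dominated by a translation invariant kernel whose Perron eigenvalue is less than $1$. The rows and columns of $|G|$ have bounded sums, and the weights of the marks are summable. Summing along a spanning tree shows that $Z$ is analytic and bounded near $g_0$, uniformly in $N$.

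Now $Z$ is a series in $g^\tau$. In Cauchy's formula we push the contour slightly outside the circle $|g|=g_c$, except near the $\tau$ points $g^\tau=g_c^\tau$, where it follows $\mathcal C$. This gives
\begin{equation}\label{eq:cauchy}
[g^N]Z=\frac{\tau}{N g_c^{N}}\Big(\frac1{2\mathrm i\pi}\int_{\mathcal C,\ \re\mu\geq-cN}e^\mu Z\,d\mu+O(e^{-c'N})\Big).
\end{equation}
We pass to the limit by \eqref{eq:Zlim} and \eqref{eq:Zb}, and divide by the same quantity at $\theta=\lambda=0$. By scaling, $\cZ(\mu,\dots,\mu;0)=\mu^{-\alpha}\cZ(1,\dots,1;0)$, and the last factor is positive. This proves the formula. Its right-hand side is continuous at $\theta=\lambda=0$ by the same domination, which implies the convergence in law.
\end{proof}

\subsection{Two cells on the sphere}
Let now $(h,k)=(0,2)$, and write $L=L_{12}$ and $\cL=\cL_{12}$. The core is a loop. A path from $v_1$ to $v_2$ must cross it at a white vertex, so $d(v_1,v_2)=2s$, where $s\in\mathbb H$ is the minimal height on the loop. Let $E_{N,s}$ be the expectation given $s$.

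\begin{theorem}\label{th:two}
For all regular weights, if $\epsilon s\to r\in(0,\infty)$, then $(\cL,V_1,V_2)$ converges in law under $E_{N,s}$, and
\[
E_{N,s}\big(e^{-\lambda\cL-\theta_1V_1-\theta_2V_2}\big)\longrightarrow\frac{\cI[\cF(r;\mu+\theta_1,\mu+\theta_2,\lambda)]}{\cI[\cF(r;\mu,\mu,0)]} .
\]
Under $E_N$, the vector $(\epsilon s,\cL,V_1,V_2)$ converges to the mixture of these laws with the density $\rho(r)=12\sqrt\pi\,\cI[\cF(r;\mu,\mu,0)]$, which is positive for all $r>0$.
\end{theorem}

By \eqref{eq:FG}, the case $\theta_1=\theta_2=0$ is the law of \cite[Section 4.1]{G}, with $r=\sqrt3\,S$.

\begin{proof}
Let $F_s$ be the part of $Z$ with a given $s$. For $i,j\in\{0,1\}$, let $H_{ij}=G^s(s,s)$, with the left slots shifted if $i=1$ and the right slots shifted if $j=1$. As in \cite{G}, the loop is a cyclic sequence of excursions above $s$, so that
\[
F_s=\log\frac{H_{00}H_{11}}{H_{01}H_{10}} .
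\]
Equivalently, $F_s$ is a sum over the chains from $s$ to $s$ at heights at least $s$, with one mark on each side, each chain being divided by its number of returns to $s$.

The number of visits to $s$ before the walk leaves $[s,\infty)$ has a geometric tail. Hence $G^s(s,a)$ and $G^s(a,s)$ are bounded, and the four $H_{ij}$ approach their common critical value. The first differences of $H$ are $O(\sum_{a\geq s}a^{-3})=O(s^{-2})$. The double difference $\Delta\Delta H=H_{00}-H_{01}-H_{10}+H_{11}$ and $F_s$ itself are
\begin{equation}\label{eq:Fb}
O\Big(\sum_{a,b\geq s}a^{-3}\min(a,b)\,b^{-3}\Big)=O(s^{-3}),
\end{equation}
uniformly on the contour. It follows that $F_s=\Delta\Delta H/H_{11}+O(s^{-4})$.

Below, $c_s$ denotes constants which depend only on $s$ modulo $1$. We claim that $G^s(b,s)/e_b-c_s\psi(y)/\psi(r)\to0$ when $\epsilon b\to y>r$. For the kernel $T_c$, the ratio $G^s(b,s)/e_b$ is proportional to the probability that the walk from $b$ enters $(-\infty,s]$ at $s$. This has a limit as $b-s\to\infty$, by the renewal theorem for the descending ladder heights. For the kernel $T$, stop the walk when it first falls below $s+\eta/\epsilon$. As in Lemma \ref{lem:chain}, the overshoot is $o(1/\epsilon)$ in probability, and the mean of the product $\Pi$ up to that time tends to $\psi(y)/\psi(r+\eta)$. The rest of the product, until the walk leaves $[s,\infty)$, is bounded by $1$, and tends to $1$ in probability when $\epsilon\to0$ and then $\eta\to0$. This proves the claim. It also holds for $G^s(s,b)$, by reversal.

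The double difference is a sum over three chains separated by two marks, in either order. Two marks on the same black vertex contribute only $O(s^{-5})$. The claim, Lemmas \ref{lem:tree} and \ref{lem:chain}, and the domination \eqref{eq:Fb} give
\[
\epsilon^{-3}F_s=c_s\,\cF(r;\mu+\theta_1,\mu+\theta_2,\lambda)+o(1).
\]
To find $c_s$, take $\theta=\lambda=0$ and code the map from $v_1$ alone. The mobile is a tree, whose heights we translate so that $v_2$ has height $n$. It is a cyclic sequence of subtrees around $v_2$. So the maps with $1\leq d(v_1,v_2)\leq n$ are enumerated by $\sum_j\Psi_n^j/j=\log X_n$, and
\begin{equation}\label{eq:twopoint}
F_s=\log(X_{2s}/X_{2s-1})\qquad\text{when }\theta=\lambda=0,\ s\geq1 .
\end{equation}
Lemma \ref{lem:tree}(i) and \eqref{eq:FG} now show that $c_s=3\beta_1$. Formula \eqref{eq:cauchy} applies to $F_s$, uniformly in $s$. It gives the first assertion, provided that $\rho(r)>0$.

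For this, write $-u'_\mu(2r)$ as the product of $-u'_\mu(r)$ and $\psi(2r)/\psi(r)$, where $U=2u_\mu$. The series $X_a$ and $\Delta X_a$ have non-negative coefficients. By Lemma \ref{lem:tree}(i), $u_\mu(x)$ is therefore a Bernstein function of $\mu$, and $-u_\mu'(r)$ is completely monotone. So is $\psi(2r)/\psi(r)$, by the Feynman--Kac formula. Both factors decay like $e^{-c|\mu|^{1/4}}$ in $\Sigma$. They are thus Laplace transforms of non-zero, non-negative, analytic functions on $(0,\infty)$. The convolution of two such functions is positive everywhere, and its value at $1$ is $\rho(r)/(4\sqrt\pi)$.

It remains to sum over $s$. On compact ranges of $\epsilon s$ in $(0,\infty)$, this is a bounded Riemann sum. By Lemma \ref{lem:tree} and \eqref{eq:cauchy}, the maps with $d(v_1,v_2)\leq x/\epsilon$ have total weight
\[
[g^N]\log X_{\lfloor x/\epsilon\rfloor}=\frac{\tau\beta_1\epsilon^2}{Ng_c^N}\big(\cI[-u_\mu(x)]+o(1)\big).
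\]
The same holds for $x=\infty$, with $\log R$ and $u_\mu(\infty)=\sqrt\mu$. Now $\cI[-u_\mu(x)]=\cI[u_0(x)-u_\mu(x)]$ tends to $0$ as $x\to0$, and to $\cI[-\sqrt\mu]=1/(2\sqrt\pi)$ as $x\to\infty$. Hence no mass escapes to $0$ or $\infty$, and $\int\rho=1$.
\end{proof}

\subsection{Explicit expressions}
Define
\[
w(y)=\pi y\,(y^2+4)\coth(\pi y)+\frac6{y^2+1}-\frac{90}{y^2+9} .
\]

\begin{theorem}\label{th:density}
For $(h,k)=(0,2)$, the limit $\cL_\infty$ of $\cL$ under $E_N$ has the density
\[
\cP(\ell)=\frac6{35\pi}\int_0^\infty w(y)\,(2t^3-3t)\,e^{-t^2}dy,\qquad t=\ell\,\Big(1+\frac{y^2}4\Big).
\]
For real $p>1$,
\[
E(\cL_\infty^p)=\frac{24\cdot2^p\,\Gamma(p+1)}{35\sqrt\pi\,\Gamma\big(\frac{p-1}2\big)}\int_0^\infty\frac{w(y)\,dy}{(y^2+4)^{p+1}} .
\]
In particular $E(\cL_\infty)=\frac{12\sqrt\pi}{35}$ and $E(\cL_\infty^2)=\frac{8\pi^2}{35}-\frac{8963}{5250}$. Moreover
\[
\cP(\ell)\underset{\ell\to0}\sim\frac{9\,\Gamma(1/4)}{2\pi}\sqrt\ell,\qquad \cP(\ell)\underset{\ell\to\infty}\sim\frac{4(12\pi^2-35)}{105\sqrt{2\pi}}\,e^{-\ell^2}.
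\]
\end{theorem}

\begin{proof}
By \eqref{eq:green}, $\partial_r\cG^r(x,y)=-\psi(x)\psi(y)/\psi(r)^2$. So, for $\mu>0$,
\begin{equation}\label{eq:intF}
\int_r^\infty\cF(r';\mu,\mu,\lambda)\,dr'=\int_r^\infty\!\!\int_r^\infty u_\mu'(x)\,\cG^r(x,y)^2\,u_\mu'(y)\,dx\,dy .
\end{equation}
The function $\cF(r;\mu,\mu,\lambda)$ is bounded and decays rapidly in $\Sigma$. By Laplace inversion and scaling, it equals
\[
\int_0^\infty e^{-\mu V}\,V^{-7/4}\,\cI\big[\cF(rV^{-1/4};\cdot,\cdot,\lambda\sqrt V)\big]\,dV .
\]
We express the integrand by Theorem \ref{th:two}, invert the Laplace transform in $\lambda$ in \eqref{eq:intF}, and let $r\downarrow0$ by monotone convergence. For every measurable $\chi\geq0$ this gives
\begin{equation}\label{eq:mix}
\frac1{12\sqrt\pi}\int_0^\infty V^{-3/2}e^{-\mu V}E\big(\chi(\sqrt V\cL_\infty)\big)\,dV=\int_0^\infty\chi(\ell)\,D_\mu(\ell)\,d\ell,
\end{equation}
where, with $\cK$ taken for $U=2u_\mu$,
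\[
D_\mu(\ell)=\int_0^\ell dt\iint u_\mu'(x)\,\cK_t(x,y)\,u'_\mu(y)\,\cK_{\ell-t}(y,x)\,dx\,dy .
\]
In the Feynman--Kac formula for $\cK_\ell(x,x)$, changing $x$ translates a Brownian bridge $B$. The weight of the bridge increases with $x$. It vanishes continuously when the bridge touches $0$, because $\int(B-\min B)^{-2}=\infty$ almost surely. Hence $\cK_\ell(x,x)$ is the integral from $0$ of its derivative $-2\int_0^\ell dt\int\cK_t(x,y)u_\mu'(y)\cK_{\ell-t}(y,x)\,dy$, and
\[
D_\mu(\ell)=\frac12\int_0^\infty u_\mu''(x)\,\cK_\ell(x,x)\,dx .
\]

Take $\mu=4$ and $v=\sinh^{-2}x$. Then $U=4+12v$ and $u_\mu''/2=12v+18v^2$. The solution of $-\varphi''+n(n-1)v\varphi=y^2\varphi$ which vanishes at $0$ is a Legendre function. Once normalized, it behaves at infinity as $\cos(yx+\varsigma)$, with the classical phase $\varsigma=\arg\big(\Gamma(\mathrm iy)/\Gamma(n+\mathrm iy)\big)$. Here $n=4$ and there is no bound state, so that
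\[
\cK_\ell(x,x)=\frac2\pi\int_0^\infty e^{-\ell(y^2+4)}\varphi(x)^2\,dy .
\]
We need $I_j=\int_0^\infty v^j\varphi^2dx$ for $j=1,2$. Integrating $(\varphi\,\partial_n\varphi'-\varphi'\,\partial_n\varphi)'=(2n-1)v\varphi^2$ gives
\[
7I_1=-y\,\partial_n\varsigma=\sum_{m\geq4}\frac{y^2}{y^2+m^2} .
\]
Next, $(\varphi^2)'''=4(12v-y^2)(\varphi^2)'+24v'\varphi^2$. Multiply by $\coth x$ and integrate by parts. The only boundary term is the limit $2y^2$ of $(\varphi^2)''+4y^2\varphi^2$ at infinity, and we find $90I_2+(44-4y^2)I_1=2y^2$. Therefore
\[
12I_1+18I_2=\frac2{35}\Big(7y^2+2y^2(y^2+4)\sum_{m\geq4}\frac1{y^2+m^2}\Big)=\frac2{35}\,w(y),
\]
by the partial fraction expansion of $\coth$. Restoring $\mu$ by scaling, we get
\[
D_\mu(\ell)=\frac1{35\pi}\int_0^\infty w(y)\,\mu\,e^{-2t\sqrt\mu}\,dy,\qquad t=\ell\,(1+y^2/4).
\]
Now $\mu e^{-2t\sqrt\mu}$ is the Laplace transform of $\pi^{-1/2}(t^3V^{-7/2}-\frac32tV^{-5/2})e^{-t^2/V}$. Inverting \eqref{eq:mix} at $V=1$ gives $\cP$, and the choice $\chi(\ell)=\ell^p$ gives the moments.

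The mean follows by letting $p\downarrow1$. The second moment follows from the series for $w$ and from
\[
\int_0^\infty\frac{y^2\,dy}{(y^2+4)^2(y^2+m^2)}=\frac{\pi}{8(m+2)^2}.
\]
For $\ell\to\infty$ we use Laplace's method at $y=0$, where $w(y)\sim(12\pi^2-35)y^2/9$. For $\ell\to0$, the part $\pi y(y^2+4)$ of $w$ contributes exactly $\frac{48}{35}\ell e^{-\ell^2}$. The rest of $w$ is bounded and equivalent to $-84/y^2$ at infinity, and rescaling $y$ by $\ell^{-1/2}$ gives the stated equivalent.
\end{proof}

\section{Infinite maps and the local limit}
We keep $(h,k)=(0,2)$. Let $\Phi(\omega)$ be the coefficient of $t^3$ in the expansion of $\cF(1;t^2,t^2,3\omega)$ as $t\downarrow0$, divided by its value $16/189$ at $\omega=0$. By \eqref{eq:FG} and scaling, this is the function computed in \cite[Section 5.2]{G} in terms of the exponential integral. From that computation we use only that $\Phi(\omega)\to1$ as $\omega\to0$.

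\begin{theorem}\label{th:local}
For all regular weights and $\omega\geq0$, if $s\to\infty$ and $s/N^{1/4}\to0$, then
\[
E_{N,s}\Big(\exp\Big(-\omega\,\frac{3\sigma^2}2\,\frac L{s^2}\Big)\Big)\longrightarrow\Phi(\omega).
\]
In particular $L/s^2$ converges in law. The same limit is obtained by letting $N\to\infty$ first and then $s\to\infty$.
\end{theorem}

\begin{proof}
Take $\theta=0$ and $z=\exp(-3\sigma^2\omega/(2s^2))$, and view $F_s$ as a function of the unscaled variable $\zeta$ of \eqref{eq:zeta}. We claim that, in the domain of Lemma \ref{lem:tree} (with $\delta$ decreased if necessary),
\begin{equation}\label{eq:der}
\partial_\zeta^jF_s=O(s^{2j-3}),\qquad0\leq j\leq4 .
\end{equation}
For $\omega=0$ this follows from \eqref{eq:twopoint} and Lemma \ref{lem:tree}(ii). For $\omega>0$, we have $|T|\leq zT_c$, and the proof of \eqref{eq:b2} gives
\[
|G^s(s,a)|+|G^s(a,s)|\leq Ce^{-c(a-s)/s},\qquad|G^s(a,b)|\leq Cs\,e^{-c|a-b|/s}.
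\]
Differentiate the sum over chains with two marks term by term. Consider the terms in which $n$ black vertices carry a mark or a derivative. The exponential factors confine their heights to the scale $s$. The sums over these heights give $s^n$, and the inner chains give $s^{n-1}$. By Lemma \ref{lem:tree}(ii), each of these vertices gives at most $s^{-2}$, with a further $s^{-1}$ for each of the two marks and $s^2$ for each derivative. Derivatives of $g_d$ obey the same bound, powers of $d$ being absorbed by the exponential tails. The product is $s^{2j-3}$, which proves \eqref{eq:der}.

At $\zeta=0$, the first derivatives of $g$ and of all the slot weights vanish. Taylor's formula thus reads
\[
F_s=\mathfrak f_0+\mathfrak f_2\,\zeta^2+\mathfrak f_3\,\zeta^3+O(s^5|\zeta|^4),\qquad\mathfrak f_j=O(s^{2j-3}).
\]
By Section 4.2, with $1/s$ in place of $\epsilon$, the value of $s^3F_s$ at $\zeta=t/s^2$ tends to $3\beta_1\cF(1;t^2,t^2,3\omega)$ for each $t>0$. The remainder is $O(t^4)$ uniformly in $s$, so the Taylor coefficients converge as well:
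\[
s^{-3}\,\mathfrak f_3\longrightarrow\tfrac{16}{63}\,\beta_1\,\Phi(\omega).
\]
Finally, insert the Taylor expansion in \eqref{eq:cauchy}, with $\zeta=\epsilon^2\sqrt\mu$. The terms $\mathfrak f_0$ and $\mathfrak f_2\zeta^2$ are polynomial in $\mu$, so their contribution is exponentially small. There remains
\[
[g^N]F_s=\frac{\tau\,\epsilon^6}{Ng_c^N}\Big(\frac{\mathfrak f_3}{\Gamma(-3/2)}+O(s^5\epsilon^2)\Big),
\]
uniformly in $s$. The error is $o(s^3)$ as soon as $\epsilon s\to0$. Dividing by the same formula at $\omega=0$ proves both assertions.
\end{proof}

\section{Conclusion}
For regular weights, the limiting statistics of Vorono\"\i\ cell perimeters depend on the family of maps only through the two numbers $\nu$ and $\sigma^2$, which set the units of distance and of frontier length. This holds for any number of cells and in any genus. For two cells on the sphere, it holds in both regimes of \cite{G}.

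Some questions are left open. Our theorems concern laws: we have not shown that the limiting perimeters are measurable functions of the limiting marked metric space. We have not treated critical weights whose face degrees lack exponential tails, nor families defined by constraints such as the absence of multiple edges. Finally, the integrands in \eqref{eq:Z} are elementary when the volumes are not recorded, but we do not know whether their sum has a form as compact as that of Theorem \ref{th:density}.

\appendix
\section{Proof of Lemma \ref{lem:tree}}
Define
\[
M(t)=1-\Big\langle\frac{\phi(t)-\phi(y)}{t-y}\Big\rangle .
\]
Bouttier and Guitter \cite[Section 1.2]{BG} prove that $R_n$ and $S_n$ are the coefficients of the Jacobi continued fraction with moments $2R\,\langle y^jM(y)\sin^2\vartheta\rangle$. Equivalently, the monic orthogonal polynomials for these moments obey $\pi_{n+1}=(y-S_n)\pi_n-R_n\pi_{n-1}$. In particular, each $X_a$ is a rational function of finitely many moments. It is bounded for $|g|<g_c$. It is therefore analytic in $\zeta$ near $0$, and analytic in $g$ at each point of the circle $|g|=g_c$ where $R$ and $S$ are. The work is to control large $a$.

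The function $1-M$ is a series in $t,g,R,S$ with non-negative coefficients, and is not constant in $t$. Since $\langle\phi\cos\vartheta\rangle=2\sqrt R\langle\phi'\sin^2\vartheta\rangle$, the Jacobian of \eqref{eq:RS} has diagonal entries $\langle\phi'\rangle$ and off-diagonal entries $R^{\pm1/2}\langle\phi'\cos\vartheta\rangle$. Its eigenvalues are
\begin{equation}\label{eq:eig}
\langle(1\pm\cos\vartheta)\,\phi'(y)\rangle=1-M(S\pm2\sqrt R),
\end{equation}
where the equality is an integration by parts.

\subsection*{Weights without zeros}
We first recall Szeg\H o's asymptotics \cite{Sz}, in a form valid for complex weights. Replace $M$ by a function $M_1$, analytic near the segment described by $y$, with $\re M_1>0$ on this segment. Put $x=e^{\mathrm i\vartheta}$. Splitting the Laurent series of $\log M_1$ shows that $M_1$ is proportional to $1/(H(x)H(1/x))$, where $H(0)=1$ and $H$ is analytic and non-zero in a disc of radius larger than $1$. Let
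\[
\chi_n=x^{-n-1}H(x)-x^{n+1}H(1/x),
\]
and let $\mathcal E_n$ be the span of the $x^j-x^{-j}$ with $1\leq j\leq n$. Then $M_1\chi_n$ contains no power $x^j$ with $|j|\leq n$, so it is orthogonal to $\mathcal E_n$. Moreover $\chi_n$ lies within $O(e^{-cn})$ of the affine space $x^{-n-1}-x^{n+1}+\mathcal E_n$.

On the other hand, $(x^{-1}-x)R^{-n/2}\pi_n(y)$ is the element of this affine space whose product with $M_1$ is orthogonal to $\mathcal E_n$. Since $\re\langle M_1|f|^2\rangle\geq c\langle|f|^2\rangle$, this element exists, is unique, and satisfies
\begin{equation}\label{eq:szego}
(x^{-1}-x)R^{-n/2}\pi_n(y)=\chi_n+O(e^{-cn})
\end{equation}
in $L^2$. The left-hand side has degree $n+1$, so \eqref{eq:szego} also holds uniformly on a thin annulus around $|x|=1$, with a smaller $c$. Because $\chi_{n+1}+\chi_{n-1}=(x+x^{-1})\chi_n$, the recurrence coefficients for $M_1$ are $R+O(e^{-cn})$ and $S+O(e^{-cn})$. These estimates are locally uniform in the parameters.

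\subsection*{Proof of (iv)}
The series $R-1$ counts planar maps with a marked vertex and an edge pointing towards it. Every list of degrees with an even sum and $\sum(d_i-2)\geq0$ is realized by a planar map with at least two vertices: glue the polygons along a tree, and pair the remaining sides without crossings. Any list with an even sum satisfies this inequality after adding enough pairs of faces of degree $d\geq3$. So the exponents of $R-1$ have greatest common divisor $\tau$, and $|R(g_0)|<R_c$.

At $g_c$, \eqref{eq:eig} gives $M(S_c+2\sqrt{R_c})=0$. At $g_0$ we therefore have $|1-M|<1$ on the whole segment. By \eqref{eq:eig} and the implicit function theorem, $R$ and $S$ are analytic at $g_0$. The previous paragraph applies with $M_1=M$ and proves (iv).

\subsection*{The critical point}
Consider first the non-bipartite case, where $S_c>0$. At $g_c$, the function $M$ is positive on the segment, except for a simple zero at its right end. For small $\zeta$ we may write $M(t)=(y_0-t)M_1(t)$, with $M_1$ as above. Define $\tilde\kappa$ by $y_0=S+2\sqrt R\cosh\tilde\kappa$. Then $\tilde\kappa^2$ is analytic in $\zeta$ and vanishes at $0$.

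The error in \eqref{eq:szego} vanishes at $x=1$, so we may divide by $x^{-1}-x$ and take $x=e^{-\tilde\kappa}$. The polynomials for $M_1$ thus satisfy, up to a factor independent of $n$,
\[
R^{-n/2}\pi_n(y_0)=s_n+O(e^{-cn}),\qquad s_n=\frac{\sinh\tilde\kappa(n+n_0)}{\sinh\tilde\kappa},
\]
where $n_0=1+\frac1{2\tilde\kappa}\log\big(H(e^{-\tilde\kappa})/H(e^{\tilde\kappa})\big)$ is analytic in $\zeta$.

By Christoffel's formula, the polynomials for $M$ are $(\pi_{n+1}-t_n\pi_n)/(y-y_0)$, with $t_n=\pi_{n+1}(y_0)/\pi_n(y_0)$. Comparing norms and subleading coefficients, this changes $(R_n,S_n)$ into $(R_nt_n/t_{n-1},\,S_{n+1}+t_{n+1}-t_n)$. Hence
\begin{equation}\label{eq:Rn}
R_n=R-\frac R{s_n^2}+O(e^{-cn}),\qquad S_n=S-\frac{\sqrt R}{s_ns_{n+1}}+O(e^{-cn}).
\end{equation}
In the bipartite case, $M=(y_0^2-t^2)M_1$ with $M_1$ even. The polynomials are $(\pi_{n+2}-t_n\pi_n)/(y^2-y_0^2)$ with $t_n=\pi_{n+2}(y_0)/\pi_n(y_0)$, and the same computation gives
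\begin{equation}\label{eq:Rnb}
R_n=R-\frac{2R\cosh\tilde\kappa}{s_ns_{n+1}}+O(e^{-cn}).
\end{equation}
These formulas hold for large $n$ wherever $|s_{n-1}|,\dots,|s_{n+2}|\geq cn$, and in particular in a disc $|\zeta|\leq c/n^2$.

\subsection*{Proof of (i) and (ii)}
The series $\bar X_a-X_a$ has non-negative coefficients. So $0\leq X_a(g_c)-X_a(g)\leq C\zeta$ for small $\zeta>0$, uniformly in $a$. We may therefore differentiate \eqref{eq:tree} at $\zeta=0$. The result is that the bounded vector $(\partial_\zeta X_a/Y_a)_{a>0}$ is fixed by a kernel which is at most $T_c$ and is supported on positive heights. The walk $P$ leaves $(0,\infty)$ almost surely, so this vector is zero.

In \eqref{eq:Rn} and \eqref{eq:Rnb}, write the numerators of the fractions at $\zeta=0$ as $6\beta'_aX_a^c$, with $\beta_a'>0$. At $\zeta=0$, the derivatives of $1/s_n^2$ and of $1/(s_ns_{n+1})$ tend to $-\frac13\partial_\zeta\tilde\kappa^2$ as $n\to\infty$. The vanishing of $\partial_\zeta X_a$ thus forces
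\[
\beta_a=2\beta_a'\ \partial_\zeta\tilde\kappa^2\big|_{\zeta=0}.
\]
In particular the last derivative is positive. \emph{We choose $\nu$ so that it equals $1/2$.} Then $\beta'_a=\beta_a$ and $\tilde\kappa=\kappa\,(1+O(\zeta))$.

It follows that $|s_n|\geq cn$ at every point within distance $c/n^2$ of the sector $|\arg\zeta|\leq3\pi/8$, $|\zeta|\leq c$. Expanding \eqref{eq:Rn} and \eqref{eq:Rnb} in this sector gives (i). On the neighbourhood just described they give $X_a-\bar X_a=O(a^{-2})$ and $\Delta X_a=O(a^{-3})$. Cauchy's estimate on discs of radius $c/a^2$ then gives the bounds in (ii).

\subsection*{Proof of (iii)}
For $\re\mu\geq0$ we have $|X_a(g)|\leq X_a(g_c)$. By (i), this implies in the scaling limit that $\re u_\mu(1)\geq u_0(1)=6$. Also $u_\mu(1)\sim\sqrt\mu$ as $\mu\to\infty$ with $|\arg\mu|\leq3\pi/4$. By compactness, $\re u_\mu(1)\geq5+c|\zeta|$ on $\Sigma$ if $\delta$ is small, and scaling gives the first inequality. Together with (i), it gives the second inequality for large $a$ and small $\mu$.

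Finally, $X_a(g_c)$ is non-decreasing under $a\to a+1$, and is strictly less than $X_a^c$ for large $a$ by (i). It is therefore strictly less for all $a$. This settles the finitely many remaining values of $a$, for $K$ large and $\delta$ small.\qed

\end{document}
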